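# Leaving the Ground Behind: Deep-Space Bounds on Scalars with a Compact Field Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pseudo-Nambu–Goldstone boson with decay constant $f$ and linear couplings to matter saturates around the Earth. Banerjee, Mukherjee and Stelzl recently found that this opens a window of masses near $10^{-11}$ eV in which only stellar cooling limits the coupling. We show that existing spacecraft data exclude the top seven to eight orders of magnitude of this window, and more at larger $f$. Intermediate couplings conflict with the gravity of the propellant measured on LISA Pathfinder. All larger couplings conflict with the orbit of OSIRIS-REx around the asteroid Bennu. Both recasts rest on inequalities for the nonlinear field equation that hold for bodies of arbitrary shape. For $f\ge10$ MeV and masses from $10^{-14}$ eV to $2\times10^{-10}$ eV, the couplings to photons, electrons and nucleons must satisfy $d_e<150$, $d_{m_e}<1.4\times10^3$ and $d_{m_N}<0.34$, independently of $f$. The previous limits in the window were $4\times10^9$, $5\times10^{11}$ and $1.5\times10^8$ at $f=10$ MeV, and weakened in proportion to $f$. The part of the window below our limits remains open.

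## I. Introduction

The limits on a light scalar $\varphi$ from equivalence-principle (EP) and inverse-square-law tests are normally derived from a linear field equation. Ref. [1] examined what happens to them when $\varphi$ is a pseudo-Nambu–Goldstone boson. With $\theta=\varphi/f$, its Lagrangian is

$$
\mathcal L=\tfrac12(\partial\varphi)^2+m_0^2f^2\cos\theta+\frac{d\,f}{\sqrt2M_{\rm Pl}}\sin\theta\;\mathcal O_{\rm SM}. \tag{1.1}
$$

Here $\mathcal O_{\rm SM}$ is $F^2/4$, $m_e\bar ee$ or $m_N\bar NN$, with coupling $d=d_e$, $d_{m_e}$ or $d_{m_N}$. Matter pulls the field towards $\theta=\pi/2$, where the linear coupling vanishes.

The central finding of Ref. [1] is a window in mass. Below $m_0\simeq3\times10^{-11}$ eV, for the photon coupling at $f=10$ MeV, rock and air hold the field so close to $\pi/2$ that torsion balances see no signal. Above a few times $10^{-12}$ eV, the field of the Earth no longer reaches MICROSCOPE. Between these masses, that analysis leaves supernova cooling as the only limit. It also finds that each laboratory exclusion ends at large coupling, where the apparatus screens itself.

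In this work we use sources that are themselves in space. Far from the Earth the ambient field vanishes, so nearby masses attract with their full coupling until they saturate. Once they do saturate, their mutual force is set by $4\pi f^2$, which is a kilonewton at $f=10$ MeV. This is negligible between planets but large between a spacecraft and a small asteroid. Combining one measurement of each kind, we find

$$
d_e<150,\qquad d_{m_e}<1.4\times10^{3},\qquad d_{m_N}<0.34 \tag{1.2}
$$

at the level of two standard deviations, for

$$
f\ge10\ {\rm MeV},\qquad 10^{-14}\ {\rm eV}\le m_0\le2\times10^{-10}\ {\rm eV}. \tag{1.3}
$$

The excluded region has no gap and extends all the way to the stellar bounds.

The main difficulty is to control the nonlinear field in and around a real spacecraft. We avoid modeling its structure by deriving inequalities that involve only masses, maximal densities and distances.

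That a force hidden on the ground can be strong in orbit was pointed out for chameleons by Khoury and Weltman [2]. The scalar charge of a screened body and its electrostatic interpretation were developed in Refs. [3,4]. Screening by a satellite has been included in studies of space geodesy [5] and of LAGEOS II [6]. Ref. [1] itself notes that the force between two saturated bodies does not depend on $d$, and applies this to planets, the Moon and LAGEOS.

The closest earlier tests with a local source in space use the stiffness of the MICROSCOPE sensors [7,8], where the gold wires and electrostatic effects allow only weak limits. The heliocentric orbit of Bennu has been used to bound forces of much longer range [9]. The measurements we use are those of Refs. [10–14]. To our knowledge they have not been applied to Eq. (1.1), and the inequalities (2.6), (2.7) and (2.9) are new.

Sec. II states the inequalities. Sec. III applies them to the photon coupling, and Sec. IV to electrons and nucleons. Sec. V concludes. The proofs are in Apps. A–C.

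## II. Sourcing a scalar with bodies of arbitrary shape

### A. Setup

In matter of density $\rho$ and dilatonic charge $Q$, the static field obeys

$$
-\nabla^2\theta+m_0^2\sin\theta=\mu\cos\theta,\qquad \mu\equiv\frac{4\pi d\,Q\rho}{K}\ge0 . \tag{2.1}
$$

The function $\mu(\mathbf x)$ is the density-induced mass squared $m_\rho^2$ of Ref. [1]. Writing $f_{10}\equiv f/10$ MeV, we have

$$
K\equiv4\sqrt2\,\pi M_{\rm Pl}f=3.91\times10^6f_{10}\ {\rm kg/m},\qquad G_NK^2=4\pi f^2=1020\,f_{10}^2\ {\rm N}. \tag{2.2}
$$

We take $\mu$ to be bounded and of compact support, with $\theta\to0$ at infinity. As in Ref. [1], we use the solution with $0\le\theta\le\pi/2$. It is unique and is the ground state (App. A). The scalar force on a body, including its own effect on the field, is

$$
\mathbf F=f^2\int_{\rm body}d^3x\;\mu\cos\theta\,\nabla\theta . \tag{2.3}
$$

### B. The charge of a body

For a body of mass $M$ and mean charge $\bar Q$, we define a linear and a true scalar charge, both with units of length,

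$$
q_{\rm lin}=\frac1{4\pi}\int\mu=\frac{d\,\bar QM}{K},\qquad q=\frac1{4\pi}\int\mu\cos\theta .
$$

With $\mathcal G_0=1/(4\pi|\mathbf x|)$, its shape enters through two numbers,

$$
\Theta=\sup_{\mathbf x}\,(\mathcal G_0*\mu)(\mathbf x),\qquad
\Gamma=\sup_{\mathbf x,\,|\mathbf n|=1}\int d^3y\,\big[\mathbf n\cdot\nabla\mathcal G_0(\mathbf x-\mathbf y)\big]_+\,\mu(\mathbf y). \tag{2.4}
$$

Here $*$ is convolution and $[\,\cdot\,]_+$ is the positive part. Thus $\Theta$ is the peak of the massless linear field, and $\Gamma$ is the largest pull from one side. If $Q\rho\le\varrho_{\max}$ everywhere, then for any shape

$$
\Theta\le\frac{3q_{\rm lin}}{2R_*},\qquad \Gamma\le1.03\,\frac{q_{\rm lin}}{R_*^2},\qquad R_*\equiv\left(\frac{3\bar QM}{4\pi\varrho_{\max}}\right)^{1/3}. \tag{2.5}
$$

The length $L\equiv q_{\rm lin}/\Theta\ge2R_*/3$ does not depend on $d$ or $f$.

Suppose that all other matter, in the absence of this body, produces a field of at most $\theta_e<\pi/2$ at its location. Then for every $d$ and $m_0$,

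$$
\frac1q\le\frac1{q_{\rm lin}\cos\theta_e}+\frac1{(\pi/2-\theta_e)\,L}\,. \tag{2.6}
$$

The first term dominates at weak coupling and the second after saturation. The resulting lower bound on $q$ increases with $d$. Self-screening therefore limits the charge of a body but cannot remove it.

### C. The force between two bodies

Let a body $B$ lie within a ball of radius $R$, and a body $S$ within a ball of radius $b$. Their centers are a distance $r>R+b$ apart, and $\mathbf n$ points from $B$ to $S$. For every coupling,

$$
-\mathbf n\cdot\mathbf F_S\ge4\pi f^2\,\frac{q_S\,q_{\rm eff}}{r^2},\qquad
\frac{q_{\rm eff}}{r^2}\equiv q_B\,\frac{(1+m_0\ell)\,e^{-m_0\ell}}{\ell^2}-\frac{\theta_e^3}{19\,h}-\frac43\,b\,m_0^2\,, \tag{2.7}
$$

where

$$
\ell=r+R+b,\qquad h=r-R-b,\qquad \theta_e=\frac{\pi R}{2(r-b)}\,. \tag{2.8}
$$

This $\theta_e$ also bounds the field of $B$ at $S$, so it can be used in Eq. (2.6). The first term of $q_{\rm eff}$ is the Yukawa attraction with the charges placed as far apart as possible. The other two bound the effect of the scalar self-interaction in the surrounding vacuum.

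### D. The response to a change of mass

Consider two test masses of charge $Q_T$ inside a spacecraft, and a reservoir of charge $Q_R$ at least a distance $D$ from both. Let $\lambda$ be the Newtonian change of their differential acceleration along a fixed axis, per unit mass added to the reservoir. Let $\lambda_\varphi$ be the scalar contribution to the same quantity.

In the massless linear theory $\lambda_\varphi=\alpha\lambda$, with $\alpha\equiv d^2Q_TQ_R$. In the full theory, for $\Theta\le1$ and $m_0D\le1$,

$$
|\lambda_\varphi-\alpha\lambda|\le\alpha\,G_N\,\mathcal E,\qquad
\mathcal E\equiv m_0^2+(6+2m_0D)\,\frac{\Theta^2}{D^2}+\frac{4\,\Theta\,\Gamma}{D}\,. \tag{2.9}
$$

Here $\Theta$ and $\Gamma$ refer to the whole spacecraft. The bound therefore includes every wall, shield and housing between the reservoir and the test masses, as well as the test masses themselves.

## III. Experimental probes

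### A. The field in deep space

Both measurements were made at least $10^6$ km from the Earth. For $m_0\ge10^{-14}$ eV the range of the force is at most $2\times10^4$ km, so the fields of the Earth and the Sun are exponentially negligible.

The solar wind, with $\rho\sim10^{-20}\,{\rm kg/m^3}$, produces $\theta\simeq\mu/m_0^2$. This is below $4\times10^{-3}$ even at the stellar bounds, and below $10^{-9}$ at the edges derived below. We therefore treat both systems as isolated. The field follows the slow motion of the sources adiabatically. We assume $df\ll M_{\rm Pl}$, so that inertial masses are unchanged.

### B. LISA Pathfinder

*Experiment.* LISA Pathfinder measured the differential acceleration of two Au–Pt cubes near the Sun–Earth point L1. The consumption of nitrogen propellant caused a slow gravitational drift. The Newtonian coefficients of the three tanks are $\lambda\simeq+39$, $+37$ and $-43\ {\rm pm\,s^{-2}\,kg^{-1}}$ [11], so $|\lambda|/G_N\ge0.55\ {\rm m^{-2}}$ for each of them.

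From the signal of the changing propellant mass, the collaboration obtained [10]

$$
G_{\rm meas}=(6.15\pm0.35)\times10^{-11}\ {\rm m^3\,kg^{-1}\,s^{-2}} . \tag{3.1}
$$

The scalar changes this result by the factor $1+\lambda_\varphi/\lambda$. We make no use of the low central value, and require only that the increase be within two standard deviations,

$$
\lambda_\varphi/\lambda\le0.11 . \tag{3.2}
$$

*Signal.* The charges of gold and nitrogen are $Q_T=4.3\times10^{-3}$ and $Q_R=1.2\times10^{-3}$ [15], so $\alpha=5.16\times10^{-6}\,d_e^2$. The science module weighs about 450 kg and is 2.3 m across, with the instrument in a central cylinder [16]. We adopt the following conservative inputs:

- a total mass of at most 500 kg;
- a mean charge no larger than that of titanium, $\bar Q\le2.3\times10^{-3}$;
- no material with larger $Q\rho$ than the test masses, which gives $\varrho_{\max}=87\ {\rm kg/m^3}$;
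- a distance $D=0.3$ m between the propellant and the test masses.

These give $R_*=0.147$ m. In effect, Eq. (2.5) packs the entire spacecraft into a ball of this radius.

Define $d_{\rm up}=2\times10^4f_{10}$. At this coupling Eq. (2.5) gives $\Theta\le0.061$ and $\Gamma\le0.29\ {\rm m^{-1}}$, and both bounds are proportional to $d_e/f$. For $m_0\le10^{-8}$ eV it follows that

$$
\mathcal E\le\big[\,0.003+0.48\,(d_e/d_{\rm up})^2\,\big]\ {\rm m^{-2}},
$$

and Eq. (2.9) becomes

$$
\frac{\lambda_\varphi}{\lambda}\ge\alpha\left[0.99-0.88\left(\frac{d_e}{d_{\rm up}}\right)^2\right]. \tag{3.3}
$$

*Lower edge.* At $d_e=150$ the right-hand side is $0.115$, which violates Eq. (3.2). Here $\Theta<5\times10^{-4}$, so the field is deep in the linear regime and the edge does not depend on $f$.

*Upper edge.* At $d_e=d_{\rm up}$ the right-hand side exceeds $200$. It is a concave function of $d_e^2$, so Eq. (3.2) fails throughout

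$$
150\le d_e\le2\times10^4f_{10}\,. \tag{3.4}
$$

This upper edge only marks where our error bound stops being useful. At sufficiently large coupling, however, the housings do screen the test masses, and an unshielded probe is needed.

### C. OSIRIS-REx at Bennu

*Experiment.* In June 2019 OSIRIS-REx entered a nearly circular orbit of radius $r=930$ m around Bennu [17]. Tracking of the spacecraft gives $GM=4.89\ {\rm m^3/s^2}$, with an error well below one percent [12]. This number measures the total attraction. It is the sum of $G_NM_B$ and a scalar part

$$
(GM)_\varphi=-r^2\,\mathbf n\cdot\mathbf F_S/M_S .
$$

The inertial mass of Bennu is known separately. Thermal recoil makes its heliocentric orbit drift, and this Yarkovsky effect gives a bulk density of $1260\pm70\ {\rm kg/m^3}$ [13]. The scalar does not affect this determination, since its range is far shorter than the distance to the Sun and the planets.

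The size assumed in Ref. [13] was confirmed at the asteroid. With the measured volume of $0.0615\ {\rm km^3}$ [14], we get $G_NM_B=5.17\pm0.29\ {\rm m^3/s^2}$. At two standard deviations,

$$
(GM)_\varphi\le0.30\ {\rm m^3/s^2}. \tag{3.5}
$$

*Charge of the asteroid.* Bennu fits inside a ball of radius $R=300$ m [14], and the spacecraft inside one of radius $b=5$ m [18]. By Eq. (2.5), a uniform body of Bennu's volume has $L\ge163$ m whatever its shape. We adopt $L_B=150$ m, which allows the density to exceed its mean by a quarter over large regions.

We take the mean charge of both bodies to be at least that of carbon, $1.1\times10^{-3}$. For $d_e\ge1.9\times10^4f_{10}$, the linear charge of Bennu then exceeds $3\times10^5$ m. The field of the spacecraft at Bennu is at most $\pi b/[2(r-R)]<0.013$. Eq. (2.6) gives

$$
q_B\ge233\ {\rm m}. \tag{3.6}
$$

*Signal.* Eq. (2.8) gives $\ell=1235$ m, $h=625$ m and $\theta_e=0.51$. Since $q_{\rm eff}$ decreases with $m_0$, we evaluate it at $m_0=2\times10^{-10}\ {\rm eV}=(987\ {\rm m})^{-1}$,

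$$
q_{\rm eff}\ge(85.1-9.7-5.9)\ {\rm m}>69\ {\rm m}. \tag{3.7}
$$

The result changes by less than one percent for $r$ between 0.9 and 1.0 km. Combining Eqs. (2.6) and (2.7),

$$
(GM)_\varphi\ge4\pi f^2q_{\rm eff}\left[\frac{K}{d_e\,\bar Q_S\cos\theta_e}+\frac{M_S}{(\pi/2-\theta_e)L_S}\right]^{-1}. \tag{3.8}
$$

With $L_S$ bounded through Eq. (2.5), the right-hand side is smallest for the largest $M_S$ and the smallest $\bar Q_S$. We use the launch mass of 2110 kg [18] and the same $\varrho_{\max}$ as before, which give $L_S=0.124$ m. The result is

$$
(GM)_\varphi\ge\frac{A\,f_{10}^2}{1+Bf_{10}/d_e},\qquad A=4.37\ {\rm m^3/s^2},\quad B=2.54\times10^5 . \tag{3.9}
$$

*Lower edge.* For $f_{10}\ge1$, Eq. (3.9) violates Eq. (3.5) whenever

$$
d_e\ge d_B\equiv1.9\times10^4f_{10}\,. \tag{3.10}
$$

*Absence of an upper edge.* The bound (3.9) increases with the coupling. At $f=10$ MeV it tends to more than fourteen times the allowed value, even though we have shrunk the spacecraft to the smallest size compatible with its mass. The orbit responds to the force on the whole spacecraft, and no enclosure shields that force from the asteroid.

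### D. Discussion of the parameter space

The regions (3.4) and (3.10) overlap for every $f\ge10$ MeV. Together they exclude all $d_e\ge150$ in the mass range (1.3), up to the supernova bound $d_e\simeq4\times10^9f_{10}$. This mass range contains the window of Ref. [1]. There the limit improves by a factor of $3\times10^7f_{10}$.

The result also affects the proposed clock searches. Ref. [1] projects that comparing a caesium clock and a hydrogen maser between the ground and the International Space Station would reach $d_e\simeq4\times10^4/f_{10}$. For $f\lesssim2.5$ GeV and the masses (1.3), all couplings within that reach are already excluded. The projected nuclear-clock reach, $d_e\simeq3\times10^{-2}/f_{10}$, remains well below our limit.

*Limitations.* The value $d_e=150$ is fixed by Eq. (3.1) and the two charges. The other inputs determine only the smallest $f$ for which the two regions overlap. At $f=10$ MeV the overlap is narrow, because each step takes the worst case.

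At $d_e=d_{\rm up}$, Eq. (3.9) gives $0.32f_{10}^2\ {\rm m^3/s^2}$, so weaker inputs have little effect:

- Reducing $D$ to 0.2 m lowers $d_{\rm up}$ by 27%. The regions then overlap for $f\ge12$ MeV.
- Using the pre-encounter estimate $G_NM_B=5.2\pm0.6\ {\rm m^3/s^2}$ [13], which includes the old size uncertainty, relaxes Eq. (3.5) to $0.9\ {\rm m^3/s^2}$. The regions overlap for $f\ge17$ MeV.
- Requiring only that the scalar force not exceed the total observed attraction gives overlap for $f\gtrsim40$ MeV. This uses the mass of Bennu only to ensure that it is saturated.

For $f<10$ MeV, Eq. (3.4) still holds, and Bennu excludes sufficiently large couplings down to $f\simeq2.7$ MeV. We do not claim that the two regions join there.

## IV. Other operators

The inequalities of Sec. II hold for any operator with $Q\ge0$. Eqs. (3.3) and (3.9) keep their form, with the constants in Table I.

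| | $F^2/4$ | $m_e\bar ee$ | $m_N\bar NN$ |
|---|---|---|---|
| $Q_T$ (Au–Pt) | $4.3\times10^{-3}$ | $2.2\times10^{-4}$ | 1 |
| $Q_R$ (nitrogen) | $1.2\times10^{-3}$ | $2.7\times10^{-4}$ | 1 |
| Largest $\bar Q$, LISA Pathfinder | $2.3\times10^{-3}$ | $2.9\times10^{-4}$ | 1 |
| Smallest $\bar Q$, OSIRIS-REx and Bennu | $1.1\times10^{-3}$ | $2.5\times10^{-4}$ | 1 |
| $\varrho_{\max}$ [kg/m³] | 87 | 4.4 | $2\times10^4$ |
| $R_*$, LISA Pathfinder [m] | 0.147 | 0.199 | 0.181 |
| $L_S$ [m] | 0.124 | 0.204 | 0.195 |
| $A$ [m³/s²] | 4.37 | 7.2 | 6.9 |
| $B$ | $2.54\times10^5$ | $1.84\times10^6$ | 440 |
| $d_{\rm up}/f_{10}$ | $2\times10^4$ | $2.3\times10^5$ | 60 |
| $d_B/f_{10}$ | $1.9\times10^4$ | $8.1\times10^4$ | 21 |
| **Limit on $d$, this work** | **150** | **$1.4\times10^3$** | **0.34** |
| Limit in the window [1], divided by $f_{10}$ | $4\times10^9$ | $5\times10^{11}$ | $1.5\times10^8$ |

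*Table I. Inputs and results. LISA Pathfinder excludes couplings from our limit up to $d_{\rm up}$. Bennu excludes those above $d_B$.*

### A. Electrons

Here $Q=(Z/A)\,m_e/m_N$, and $d_{\rm up}$ exceeds $d_B$ by almost a factor of three. The limit $d_{m_e}<1.4\times10^3$ is stronger than the white-dwarf bound by a factor of $4\times10^8f_{10}$.

The mass window of Ref. [1] ends near $10^{-10}$ eV for this operator and lies inside the range (1.3). That work also leaves $10^{10}\lesssim d_{m_e}\lesssim5\times10^{11}$ open above the MICROSCOPE band at $f=10$ MeV. Bennu excludes this second region for $m_0\ge10^{-14}$ eV.

### B. Nucleons

With $Q\simeq1$, the limit is $d_{m_N}<0.34$. It applies across the mass window of Ref. [1], which extends from $4\times10^{-12}$ eV to $2\times10^{-10}$ eV at $f=10$ MeV. The region $10^6\lesssim d_{m_N}\lesssim10^8$ above the MICROSCOPE band is excluded as well, for $m_0\ge10^{-14}$ eV.

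Ref. [1] further reports that an opening at large nucleon couplings survives up to $f\sim100$ GeV. Within the mass range (1.3), it is now closed. At that decay constant our limit is stronger than the supernova bound by a factor of $4\times10^{12}$.

## V. Discussion and conclusions

A compact field range hides a scalar from experiments on the ground, but it leaves the force between nearby objects in deep space exposed. LISA Pathfinder tests this force while the sources are nearly linear, and the orbit around Bennu tests it after saturation. The inequalities of Sec. II connect the two regimes without a model of either spacecraft. They lower the top of the windows of Ref. [1] by more than seven orders of magnitude for all three operators.

We have not closed the windows entirely. Couplings between the limits of the linear theory and Eq. (1.2) remain allowed at masses that neither MICROSCOPE nor the torsion balances cover.

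Two further uses of LISA Pathfinder could reduce this region. We give them only as estimates in the linear theory.

First, Ref. [10] also measured $G=(6.71\pm0.42)\times10^{-11}\ {\rm m^3\,kg^{-1}\,s^{-2}}$ by displacing a source mass. With Au–Pt as both source and probe, this corresponds to $d_e\lesssim85$. Eq. (2.9) does not cover a displacement, so we have not included it in Eq. (1.2).

Second, tungsten masses were used to cancel a self-gravity imbalance of $50\ {\rm nm/s^2}$, with an accuracy of about $0.3\ {\rm nm/s^2}$ [19]. A composition-dependent force would spoil this cancellation, as in Kreuzer's test of active gravitational mass [20]. A charge contrast of $1.5\times10^{-3}$ would give sensitivity to $d_e\sim30$. Turning this into a bound requires the gravitational budget of the spacecraft by material.

## Appendix A: Bounds on the field and the charge

We use the maximum principle [21] and the bathtub principle [22]. The latter says that, among densities with a fixed maximum and a fixed integral, the integral against a kernel is largest for the one that fills a superlevel set of the kernel.

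*Ground state.* Replace $\theta$ by the angle in $[0,\pi/2]$ that has the same $|\sin\theta|$ and $|\cos\theta|$. This preserves the gradient energy and does not increase the potential $-f^2(m_0^2\cos\theta+\mu\sin\theta)$. The ground state can thus be taken in this interval, where $\sin\theta$ increases and $\cos\theta$ decreases.

*Adding a body.* Let $\theta_1$ be the solution for $\mu_1$, and $\theta$ the solution for $\mu_1+\mu_2$. Set $w=\theta-\theta_1$ and $\sigma_i=\mu_i\cos\theta$. Subtracting the field equations gives

$$
-\nabla^2w=\sigma_2-\mu_1(\cos\theta_1-\cos\theta)-m_0^2(\sin\theta-\sin\theta_1). \tag{A.1}
$$

On the set where $w<0$, the right-hand side is non-negative. There $w$ is superharmonic, and it vanishes on the boundary and at infinity. The set is therefore empty, and $w\ge0$. Taking $\mu_2=0$ proves uniqueness.

With $w\ge0$, Eq. (A.1) gives $-\nabla^2w\le\sigma_2$. If body 2 lies in a ball of radius $b$, then $w$ is subharmonic outside that ball and at most $\pi/2$ everywhere. Hence

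$$
0\le w\le\mathcal G_0*\sigma_2,\qquad w\le\frac\pi2\min\!\left(1,\frac bs\right), \tag{A.2}
$$

where $s$ is the distance from the center of the ball. For $\mu_1=0$, the first inequality gives $\theta\le\Theta$.

*Exterior field.* Outside a single body contained in a ball of radius $R$, the inequality $\sin\theta\ge2\theta/\pi$ gives $(-\nabla^2+\kappa^2m_0^2)\theta\le0$, with $\kappa=\sqrt{2/\pi}$. Therefore

$$
\theta\le\frac{\pi R}{2s}\,e^{-\kappa m_0(s-R)},\qquad s\ge R. \tag{A.3}
$$

*Proof of Eq. (2.5).* The constraint on the density is $\mu\le\mu_{\max}=3q_{\rm lin}/R_*^3$. For the kernel $\mathcal G_0$ the optimal region is a ball of radius $R_*$, which gives $\Theta\le\mu_{\max}R_*^2/2$.

The kernel of $\Gamma$ is $[\cos\chi]_+/(4\pi s^2)$ in polar coordinates. Its superlevel sets $s^2\le c^2\cos\chi$ are the classical solids of greatest attraction. They have volume $4\pi c^3/15$, and the kernel integrates to $c/5$ over them. For any set $V$ of volume $4\pi R_V^3/3$, it follows that

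$$
\int_V\big[\mathbf n\cdot\nabla\mathcal G_0\big]_+\le5^{-2/3}R_V . \tag{A.4}
$$

The bathtub principle then gives $\Gamma\le5^{-2/3}\mu_{\max}R_*$, and $3\cdot5^{-2/3}<1.03$.

*Proof of Eq. (2.6).* Let the body be body 2, and write $\psi=\pi/2-\theta$, $\psi_e=\pi/2-\theta_e$ and $v=\mathcal G_0*\sigma_2$. By Eq. (A.2), $\min(\psi,\psi_e)\ge\psi_e-v$ on the body. The sine is increasing and concave on $[0,\pi/2]$, so

$$
\cos\theta=\sin\psi\ge\frac{\sin\psi_e}{\psi_e}\min(\psi,\psi_e)\ge\frac{\sin\psi_e}{\psi_e}(\psi_e-v).
$$

Multiply by $\mu_2/4\pi$ and integrate. The symmetry of $\mathcal G_0$ gives $\int\mu_2v=\int\sigma_2\,(\mathcal G_0*\mu_2)\le4\pi q\,\Theta$. Thus

$$
q\ge\frac{\sin\psi_e}{\psi_e}\,(\psi_e\,q_{\rm lin}-q\,\Theta),
$$

which rearranges to Eq. (2.6).

## Appendix B: The force between two bodies

Let $\mathcal G=e^{-m_0s}/(4\pi s)$ and $Y(t)=(1+t)e^{-t}$, so that $\nabla\mathcal G=Y(m_0s)\nabla\mathcal G_0$. Eq. (2.1) is equivalent to

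$$
\theta=\mathcal G*(\sigma_B+\sigma_S+\tau),\qquad \tau\equiv m_0^2(\theta-\sin\theta),\qquad 0\le\tau\le\frac{m_0^2\theta^3}{6}. \tag{B.1}
$$

Insert this in Eq. (2.3). The force of $\sigma_S$ on itself vanishes because $\nabla\mathcal G$ is odd. Since $\sigma_S\ge0$ and $\int\sigma_S=4\pi q_S$, it suffices to bound $-\mathbf n\cdot\nabla\mathcal G*(\sigma_B+\tau)$ from below at each point $\mathbf x$ of $S$.

*Attraction by $B$.* For $\mathbf y$ in $B$, we have $|\mathbf x-\mathbf y-r\mathbf n|\le R+b$. Squaring this and writing $s=|\mathbf x-\mathbf y|\le\ell$ gives

$$
\frac{\mathbf n\cdot(\mathbf x-\mathbf y)}{s^3}\ge\frac{s^2+r^2-(R+b)^2}{2rs^3}\ge\frac1{\ell^2}.
$$

The last step holds because the middle expression decreases with $s$. Since $Y$ also decreases, $\sigma_B$ contributes at least $q_BY(m_0\ell)/\ell^2$.

*Self-interaction.* Because $\tau\ge0$, only the half-space $H=\{\mathbf y:\mathbf n\cdot(\mathbf y-\mathbf x)>0\}$ pulls away from $B$. Write $\theta=\theta_B+w$, where $\theta_B$ is the field of $B$ alone. Then

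$$
\tau\le\tfrac23m_0^2\,(\theta_B^3+w^3).
$$

Every point of $H$ is at least $r-b$ from the center of $B$. Eq. (A.3) therefore gives $\theta_B\le\theta_e\,e^{-\kappa m_0h}$ on $H$. Integrating first along $\mathbf n$, we also find

$$
\int_H|\mathbf n\cdot\nabla\mathcal G|=\int_{\partial H}\mathcal G=\frac1{2m_0}. \tag{B.2}
$$

Using $te^{-t}\le1/e$, the outward pull of the $\theta_B^3$ term is at most

$$
\frac{m_0\theta_e^3}{3}\,e^{-3\kappa m_0h}\le\frac{\theta_e^3}{9e\kappa h}<\frac{\theta_e^3}{19h}.
$$

By Eq. (A.2), $w^3$ is at most $(\pi/2)^3$ times the integral over $0<t<1$ of the indicator function of a ball of radius $bt^{-1/3}$. We apply Eq. (A.4) to each ball and use $Y\le1$. The outward pull of the $w^3$ term is then at most

$$
\frac23m_0^2\left(\frac\pi2\right)^35^{-2/3}\int_0^1b\,t^{-1/3}\,dt<\frac43\,b\,m_0^2 .
$$

Adding the three contributions proves Eq. (2.7).

## Appendix C: The response to a change of mass

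The first-order response is linear in the added mass. It is therefore enough to add a point mass $\delta m$ at a position $\mathbf z$ in the reservoir. Its linear charge is $\delta q=d\,Q_R\,\delta m/K$. The change of the field, $\delta\theta=u\,\delta q$, satisfies

$$
(-\nabla^2+m_0^2\cos\theta+\mu\sin\theta)\,u=4\pi\cos\theta(\mathbf z)\,\delta^3(\mathbf y-\mathbf z). \tag{C.1}
$$

Both potential terms are non-negative, so $0\le u(\mathbf y)\le1/|\mathbf y-\mathbf z|$. In integral form,

$$
u=4\pi\cos\theta(\mathbf z)\,\mathcal G(\mathbf y-\mathbf z)-\mathcal G*(\mu u\sin\theta)+m_0^2\,\mathcal G*\big[(1-\cos\theta)u\big]. \tag{C.2}
$$

Let $\partial$ be the derivative along the measured axis. By Eqs. (2.2) and (2.3), the acceleration of a test mass changes by

$$
\alpha\,G_N\,\delta m\,\big\langle\cos\theta\,\partial u-u\sin\theta\,\partial\theta\big\rangle,
$$

where the brackets average over the test mass. The Newtonian change is $G_N\,\delta m\,\langle\partial(1/s)\rangle$, with $s=|\mathbf x-\mathbf z|\ge D$.

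We bound the difference of the two integrands at each point $\mathbf x$, using $\theta\le\Theta$. A non-negative source has a net pull no larger than its larger one-sided pull. There are four terms.

1. The first term of Eq. (C.2) gives $\partial(1/s)$ multiplied by $\cos\theta(\mathbf x)\cos\theta(\mathbf z)\,Y(m_0s)$. Since $1-Y(t)\le t^2/2$, it differs from $\partial(1/s)$ by at most $\Theta^2/D^2+m_0^2/2$.

2. For the second term, we apply $D\le|\mathbf x-\mathbf y|+|\mathbf y-\mathbf z|$ twice to obtain
$$
\frac1{|\mathbf y-\mathbf z|}\le\frac1D+\frac{|\mathbf x-\mathbf y|^2}{D^2}\left(\frac1{|\mathbf x-\mathbf y|}+\frac1{|\mathbf y-\mathbf z|}\right).
$$
With $|\nabla\mathcal G|\le1/(4\pi|\mathbf x-\mathbf y|^2)$ and the definitions (2.4), this term contributes at most $\Theta\,(\Gamma/D+2\Theta/D^2)$.

3. In the third term, $1-\cos\theta\le\Theta^2/2$. Where $|\mathbf y-\mathbf z|\ge D/2$, we use $u\le2/D$ and Eq. (B.2). Elsewhere $|\nabla\mathcal G|\le1/(\pi D^2)$, and $u$ integrates to at most $\pi D^2/2$. The contribution is at most $\Theta^2\,(m_0/2D+m_0^2/4)$.

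4. Eqs. (B.1) and (B.2) give $|\partial\theta|\le\Gamma+m_0\Theta^3/12$. Hence $|u\sin\theta\,\partial\theta|\le(\Theta/D)(\Gamma+m_0\Theta^3/12)$.

For $\Theta\le1$ and $m_0D\le1$, the sum of the four terms is at most

$$
\frac{m_0^2}{2}+(3+m_0D)\frac{\Theta^2}{D^2}+\frac{2\,\Theta\,\Gamma}{D}.
$$

Adding the errors for the two test masses gives Eq. (2.9).
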